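\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MCE}{\operatorname{MCE}}
\newcommand{\KP}{\operatorname{KP}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title{Ideals in Higher-Rank Graph Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend to higher rank the theorem of Ruiz and Tomforde that gauge-invariant ideals of graph $C^*$-algebras are graph $C^*$-algebras. For strong finitely aligned $k$-graphs, which include all countable directed graphs and all row-finite $k$-graphs, every gauge-invariant ideal is isomorphic to a $k$-graph $C^*$-algebra. For arbitrary finitely aligned $k$-graphs, a gauge-invariant ideal is the $C^*$-algebra of a row-finite $(k+1)$-graph without sources or cycles exactly when it has no unital quotient. The unrestricted statement is false: the algebra of a $2$-graph with four vertices has a gauge-invariant ideal that is not a graph algebra of any rank. These three results also hold for graded ideals of Kumjian--Pask algebras.
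\end{abstract}

\maketitle

\section{Introduction}

Ruiz and Tomforde \cite[Theorems~5.1 and~6.1]{RT}, correcting a construction of Deicke, Hong, and Szyma\'nski \cite{DHS}, showed that the class of graph $C^*$-algebras is closed under passage to gauge-invariant ideals, and the class of Leavitt path algebras under passage to graded ideals. Va\v{s} \cite{Vas} later chose the graph so that the isomorphism respects the gauge action or the grading. Arklint, Gabe, and Ruiz \cite{AGR} obtained a related theorem for hereditary subalgebras of unital graph $C^*$-algebras. In this paper we ask whether the theorem of Ruiz and Tomforde holds for the higher-rank graphs of Kumjian and Pask \cite{KP}.

The gauge-invariant ideals of the $C^*$-algebra of a finitely aligned $k$-graph were listed by Sims \cite{Sims}. Those generated by vertex projections are known to be Morita equivalent to $k$-graph algebras (see \cite[Theorem~5.2]{RSY1} and \cite[Lemma~3.6]{Sims}). For row-finite $k$-graphs, Bilich \cite[Theorem~5.5]{Bil} proved that the gauge-invariant \emph{quotients} are isomorphic to $k$-graph algebras. We know of no earlier result of this kind for the ideals themselves when $k \geq 2$, even for row-finite graphs with no sources.

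We prove two positive results and one negative result.
\begin{itemize}
\item If $\Lambda$ is a strong finitely aligned $k$-graph, then every gauge-invariant ideal of $C^*(\Lambda)$ is isomorphic to the $C^*$-algebra of another such $k$-graph (Theorem~\ref{strong-thm}). The hypothesis is vacuous for $k=1$, and it holds for every row-finite $k$-graph, locally convex or not.
\item If $\Lambda$ is any finitely aligned $k$-graph, then a gauge-invariant ideal of $C^*(\Lambda)$ is isomorphic to the $C^*$-algebra of a row-finite $(k+1)$-graph with no sources and no cycles if and only if it has no nonzero unital quotient (Theorem~\ref{general-thm}). The rank $k+1$ in this statement is optimal for every $k$. This is a higher-rank counterpart of a theorem of Katsura, Sims, and Tomforde on AF-algebras \cite[Theorem~4.7]{KST}.
\item There is a finitely aligned $2$-graph with four vertices and no sources whose $C^*$-algebra has a gauge-invariant ideal that is not isomorphic to the $C^*$-algebra of any finitely aligned graph of any rank (Theorem~\ref{counter-thm}).
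\end{itemize}

Section~\ref{prelim-sec} fixes notation. Section~\ref{problem-sec} contains the counterexample, and also shows that Va\v{s}'s equivariant theorem fails for a finite $2$-graph. Sections~\ref{construction-sec} and~\ref{second-sec} give the two constructions behind the positive results. Both produce isomorphisms of groupoids, so they apply to $C^*$-algebras in Section~\ref{Cstar-sec} and to Kumjian--Pask algebras in Section~\ref{KP-sec}.

\section{Preliminaries} \label{prelim-sec}

We follow the conventions for $k$-graphs, in which edges point in the direction opposite to that of \cite{RT}. The standard basis of $\N^k$ is $\eps_1, \ldots, \eps_k$.

\begin{definition}
A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d : \Lambda \to \N^k$ such that each $\lambda$ of degree $m+n$ factors uniquely as $\mu\nu$ with $d(\mu) = m$ and $d(\nu) = n$. We put $\Lambda^n := d^{-1}(n)$, and write $v\Lambda$ and $\Lambda v$ for the paths with range $v$ and with source $v$. Elements of $\Lambda^{\eps_i}$ are \emph{edges of color $i$}. A \emph{cycle} is a path of nonzero degree whose range and source agree. The graph is \emph{row-finite} if each $v\Lambda^n$ is finite, and has \emph{no sources} if each $v\Lambda^n$ is nonempty.

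The set of paths of degree $d(\lambda) \vee d(\mu)$ that extend both $\lambda$ and $\mu$ is denoted $\MCE(\lambda,\mu)$, and $\Lambda$ is \emph{finitely aligned} if these sets are finite. It is enough to check this for edges, by induction using
$$\MCE(\lambda_1\lambda_2,\mu) = \bigcup_{\lambda_1\alpha \in \MCE(\lambda_1,\mu)} \lambda_1 \MCE(\lambda_2,\alpha).$$
\end{definition}

\begin{definition}
A finitely aligned $k$-graph is \emph{strong finitely aligned} if $s(e)\Lambda^{\eps_j}$ is finite whenever $e$ is an edge whose color is not $j$.
\end{definition}

This class is due to Dor-On and Kakariadis \cite{DK}. They ask that if $d(\lambda) \neq 0$ and $d(\lambda)_j = 0$, then only finitely many edges of color $j$ have a common extension with $\lambda$. The two formulations agree, because $f \mapsto (\lambda f)(0,\eps_j)$ is a finite-to-one map of $s(\lambda)\Lambda^{\eps_j}$ onto that set of edges.

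Let $\Lambda$ be finitely aligned, and let $W_\Lambda$ be the set of all its finite and infinite paths $x$, with degrees $d(x) \in (\N \cup \{\infty\})^k$. We use the usual notation $x(m,n)$, $x(n)$, $\sigma^n x$, and $\lambda x$ for segments, vertices, shifts, and concatenation. The \emph{colors of $x$} are the $i$ with $d(x)_i > 0$. The cylinders $\lambda W_\Lambda$ are compact and open in a locally compact Hausdorff topology, which has a base of sets $\lambda W_\Lambda \setminus \bigcup_{\mu \in E} \lambda\mu W_\Lambda$ with $E$ a finite set of edges \cite[Theorems~3.1 and~3.2]{Web}.

A set $E \subseteq v\Lambda$ is \emph{exhaustive} if every path in $v\Lambda$ has a common extension with a member of $E$. We call $x$ a \emph{boundary path} if for every $n \leq d(x)$ and every finite exhaustive $E \subseteq x(n)\Lambda$, the path $\sigma^n x$ extends a member of $E$. The set $\partial\Lambda$ of boundary paths is closed in $W_\Lambda$, is preserved by shifts and concatenation, and meets every cylinder \cite{FMY}. We put $Z(\lambda) := \lambda W_\Lambda \cap \partial\Lambda$. If a basic open set as above contains a boundary path, then its set $E$ is not exhaustive. Hence
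\begin{equation} \label{cyl-eq}
\text{every neighborhood in $W_\Lambda$ of a boundary path contains a cylinder.}
\end{equation}

\begin{definition}
The \emph{groupoid of $\Lambda$}, denoted $G_\Lambda$, is the union of the compact open bisections
$$Z(\lambda,\mu) := \{ (\lambda x, d(\lambda) - d(\mu), \mu x) : x \in Z(s(\lambda)) \}, \qquad s(\lambda) = s(\mu).$$
It is an ample Hausdorff groupoid with unit space $\partial\Lambda$ and cocycle $c(x,n,y) := n$. Its compact open sets form the ring of sets generated by the $Z(\lambda,\mu)$. For a subset $M$ of a groupoid and a unit $x$, we write $M \cdot x := \{ r(g) : g \in M,\ s(g) = x \}$.
\end{definition}

The $C^*$-algebra $C^*(\Lambda)$ of \cite{RSY2} is $C^*(G_\Lambda)$ by \cite{FMY}. For a field $K$, the Kumjian--Pask algebra $\KP_K(\Lambda)$ is the Steinberg algebra $A_K(G_\Lambda)$ by \cite{CP}. In both cases the generator $s_\lambda$ is the indicator function of $Z(\lambda,s(\lambda))$.

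By \cite[Theorem~5.5]{Sims}, every gauge-invariant ideal of $C^*(\Lambda)$ is generated by projections in $C_0(\partial\Lambda)$. Thus the gauge-invariant ideals are exactly the ideals
$$I_U := C^*(G_\Lambda|_U), \qquad U \subseteq \partial\Lambda \text{ open and invariant}.$$
Conversely, any ideal generated by projections is gauge invariant, since $\T^k$ is path connected and homotopic projections are equivalent. The graded ideals of $\KP_K(\Lambda)$ are exactly the $A_K(G_\Lambda|_U)$, by \cite[Theorem~5.3]{CEP}, which applies because $c^{-1}(0)$ is principal.

\section{Problems that Arise in Higher Rank} \label{problem-sec}

\begin{example} \label{four-ex}
Take four vertices $u, z, y_+, y_-$. The blue edges are a loop $b_v$ at each vertex $v$, together with $a_+ \in u\Lambda y_+$ and $a_- \in z\Lambda y_-$. The red edges are a loop $\rho_v$ at each $v \neq u$, together with $g \in u\Lambda z$ and $f_j^\pm \in u\Lambda y_\pm$ for $j \geq 0$. The rules
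\begin{align*}
b_v\rho_v &= \rho_v b_v, & b_u f_j^+ &= f_{j+1}^+ b_{y_+}, & b_u f_{j+1}^- &= f_j^- b_{y_-}, \\
a_-\rho_{y_-} &= \rho_z a_-, & a_+\rho_{y_+} &= f_0^+ b_{y_+}, & b_u f_0^- &= g a_-, \\
b_u g &= g b_z
\end{align*}
match the blue-red paths bijectively with the red-blue paths, so they define a $2$-graph $\Lambda$ \cite[\S6]{KP}. It has no sources, and it is finitely aligned because there are only finitely many blue edges. Strong finite alignment fails at the single edge $b_u$.

A boundary path that visits a vertex other than $u$ has degree $(\infty,\infty)$. Let $\eta_\pm$ be the unique boundary path with range $y_\pm$, and let $\zeta$ be the one that stays at $z$. The points $x_j^\pm := f_j^\pm\eta_\pm$ converge to the path $\xi := b_u b_u \cdots$ of degree $(\infty,0)$, which is the only boundary path that stays at $u$. So $\partial\Lambda$ consists of four orbits: $\{\zeta, g\zeta\}$, $\{\xi\}$, and the orbits $O_\pm$ of the isolated points $\eta_\pm$. Let
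$$U := \{\xi\} \cup O_+ \cup O_-.$$
This is an open invariant set. It contains the compact open set $N := Z(u) \setminus Z(g) = \{\xi\} \cup \{ x_j^\pm : j \geq 0 \}$, on which
\begin{equation} \label{shift-eq}
b_u\xi = \xi, \qquad b_u x_j^+ = x_{j+1}^+, \qquad b_u x_{j+1}^- = x_j^-, \qquad b_u x_0^- \notin N.
\end{equation}
\end{example}

\begin{theorem} \label{counter-thm}
Let $\Lambda$ and $U$ be as in Example~\ref{four-ex}, and let $\Gamma$ be a finitely aligned graph of any rank. Then $I_U$ is not isomorphic to $C^*(\Gamma)$. For every field $K$, the graded ideal $A_K(G_\Lambda|_U)$ is not isomorphic to $\KP_K(\Gamma)$ as a $K$-algebra.
\end{theorem}

\begin{proof}
The orbit $\{\xi\}$ is closed and has isotropy $\Z$. Restriction to it gives a surjection $q : I_U \to C(\T)$ whose kernel $I_{O_+ \cup O_-}$ is generated by projections. Let $\pi_\pm$ be the representation of $I_U$ on $\ell^2(O_\pm)$ in which bisections act by moving points. Compact subsets of $O_+ \cup O_-$ are finite, so $\pi_\pm(\ker q)$ consists of compact operators.

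For a unitary $h \in C(\T)$, let $\ind_\pm(h)$ be the Fredholm index of $1 + \pi_\pm(a)$, where $q(a) = h-1$. This is additive and homotopy invariant in $h$. The element $w := 1_N s_{b_u} 1_N$ maps to the standard generator of $C(\T)$, and $q(1_N) = 1$. By \eqref{shift-eq}, $\pi_+(w)$ is the unilateral shift on $\ell^2(N \cap O_+)$ and $\pi_-(w)$ is the backward shift on $\ell^2(N \cap O_-)$. Hence
\begin{equation} \label{index-eq}
\ind_+(h) = -n \quad \text{and} \quad \ind_-(h) = n, \quad \text{where $n$ is the winding number of $h$.}
\end{equation}

Suppose that $I_U = C^*(\Gamma)$, with generators $t_\lambda$. Since $C(\T)$ is not generated by projections, $h := q(t_\lambda) \neq 0$ for some $\lambda$ of nonzero degree. The projections $q(t_{r(\lambda)})$ and $q(t_{s(\lambda)})$ are nonzero, so both equal $1$. Thus $\lambda$ is a cycle at a vertex $v$, and $h$ is unitary. Both operators $1 + \pi_\pm(t_\lambda - t_v)$ are isometries, so both indices are at most $0$. By \eqref{index-eq}, $h = e^{i\psi}$ for some real $\psi \in C(\T)$.

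The kernel of $q$ is generated by projections, so the gauge action of $\Gamma$ descends to $C(\T)$. This gives a continuous one-parameter group of automorphisms $\theta_t$ with $\theta_t(h) = e^{it}h$. By continuity $\theta_t(\psi) = \psi + t$ for all real $t$, which is impossible because $\theta_t$ is isometric.

In the algebraic case the quotient is $K[X,X^{-1}]$, and $\ker q$ acts by finite-rank operators on the vector spaces with bases $O_\pm$. Using the index $\dim\ker - \dim\operatorname{coker}$, we obtain \eqref{index-eq} for the units $h = \alpha X^n$. As before, each nonzero $q(t_\lambda)$ is a unit with inverse $q(t_\lambda^*)$, and $1 + \pi_\pm(t_\lambda - t_{s(\lambda)})$ is injective. So every generator maps into $K$, and $q$ is not surjective, a contradiction.
\end{proof}

The next example shows that the isomorphisms constructed below cannot in general be made equivariant, in contrast with \cite{Vas}.

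\begin{example} \label{graded-ex}
Let $E$ be the $1$-graph with two vertices $v$ and $w$, a loop at $w$, and one edge in $wEv$. Let $\Lambda := E \times E$, so that $C^*(\Lambda)$ is the tensor square of the Toeplitz algebra. Then $\partial\Lambda = (\N \cup \{\infty\})^2$, and $c^{-1}(n)$ is the bisection given by translation by $n$. Let $U := \partial\Lambda \setminus \{(\infty,\infty)\}$.

Suppose that $I_U$ is equivariantly isomorphic to $C^*(\Gamma)$ for a finitely aligned $2$-graph $\Gamma$. The fixed-point algebra is $C_0(U)$, so the vertex projections give a partition of $U$ into compact open sets $P_a$, $a \in \Gamma^0$. Each $t_\lambda$ is supported on the translation of $P_{s(\lambda)}$ by $d(\lambda)$, and so $P_{s(\lambda)} + d(\lambda) \subseteq P_{r(\lambda)}$. If $x \in P_a$ and $n \in \N^2$, then $(x+n,n,x)$ lies in the support of some $t_\mu t_\nu^*$ with $d(\mu) = n + d(\nu)$, and then $\mu(0,n)$ has source $a$. Thus every $P_a + n$ lies in one member of the partition.

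Let $P$ and $P'$ be the members containing $(\infty,0)$ and $(0,\infty)$. For all large $i$ and $j$, the point $(i,j)$ lies in both $P + (0,j)$ and $P' + (i,0)$. So one member contains all these points, and it cannot be compact. The same argument rules out a graded isomorphism of $A_K(G_\Lambda|_U)$ with $\KP_K(\Gamma)$.
\end{example}

\section{A Construction for Strong Finitely Aligned Graphs} \label{construction-sec}

We begin with a way of recognizing the groupoid of a higher-rank graph, in the spirit of Exel's tight groupoids \cite{Exel}.

\begin{lemma} \label{recognize-lem}
Let $G$ be an ample Hausdorff groupoid with a continuous cocycle $c : G \to \Z^l$, and let $\Gamma$ be an $l$-graph. Let $B_\lambda$, $\lambda \in \Gamma$, be nonempty compact open bisections, and put $R_\lambda := r(B_\lambda)$. Suppose that
\begin{itemize}
\item[(a)] the $B_v$, $v \in \Gamma^0$, are disjoint subsets of $G^{(0)}$, $s(B_\lambda) = B_{s(\lambda)}$, $c = d(\lambda)$ on $B_\lambda$, and $B_\lambda B_\mu = B_{\lambda\mu}$ when $s(\lambda) = r(\mu)$;
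\item[(b)] $R_\lambda \cap R_\mu = \bigcup_{\nu \in \MCE(\lambda,\mu)} R_\nu$ for all $\lambda, \mu$;
\item[(c)] the $R_\lambda$ separate points, and every nonempty open subset of $G^{(0)}$ contains one of them;
\item[(d)] the union of the $B_\lambda$ generates $G$.
\end{itemize}
Then $\Gamma$ is finitely aligned, and there is an isomorphism $G \cong G_\Gamma$ taking each $B_\lambda$ to $Z(\lambda,s(\lambda))$.
\end{lemma}

\begin{proof}
By (b), distinct paths of equal degree have disjoint sets $R_\lambda$. So the union in (b) is disjoint, and it is finite by compactness. For $x \in G^{(0)}$, the set $\{ \lambda : x \in R_\lambda \}$ is nonempty, directed, and closed under initial segments. It is therefore the set of initial segments of a unique $\Phi(x) \in W_\Gamma$. The map $\Phi$ is continuous, proper, and injective, so it is a homeomorphism onto a closed set. By (a) and (b), $\Phi(r(g)) = \lambda\Phi(s(g))$ for $g \in B_\lambda$.

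The image of $\Phi$ meets every cylinder, so it contains $\partial\Gamma$ by \eqref{cyl-eq}. If $E \subseteq v\Gamma$ is finite and exhaustive, then the open set $B_v \setminus \bigcup_{\mu \in E} R_\mu$ contains no $R_\lambda$, and hence is empty. Since the image of $\Phi$ is closed under shifts, it follows that the image is exactly $\partial\Gamma$.

By (b), $B_\mu^{-1}B_\nu$ is the union of the $B_\alpha B_\beta^{-1}$ with $\mu\alpha = \nu\beta \in \MCE(\mu,\nu)$. So by (d) the sets $B_\lambda B_\mu^{-1}$ cover $G$. The homomorphism $g \mapsto (\Phi(r(g)), c(g), \Phi(s(g)))$ maps $B_\lambda B_\mu^{-1}$ homeomorphically onto $Z(\lambda,\mu)$. If it sends $g \in B_\lambda B_\mu^{-1}$ to a unit, then $d(\lambda) = d(\mu)$ and $R_\lambda$ meets $R_\mu$, so $\lambda = \mu$ and $g$ is a unit. Thus it is an isomorphism.
\end{proof}

Ruiz and Tomforde add a copy of a vertex by attaching one new edge to it. In higher rank this usually destroys the factorization property. The next lemma gives two situations in which a copy can be added, the second being theirs.

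\begin{lemma} \label{attach-lem}
Let $G$ be a second countable ample Hausdorff groupoid, and let $Y \subseteq G^{(0)}$ be an open set with $G|_Y = G_\Gamma$ for a finitely aligned $l$-graph $\Gamma$. Suppose that $G^{(0)} \setminus Y$ is the disjoint union of the ranges of compact open bisections $A_j$ with $s(A_j) = Z(v_j)$, where each vertex $v_j$ satisfies one of the following:
\begin{enumerate}
\item $v_j$, as a path of degree zero, is not in $\partial\Gamma$;
\item there is a color $i_j$ such that no path in $v_j\Gamma$ has any other color.
\end{enumerate}
Then $G \cong G_{\overline{\Gamma}}$ for a finitely aligned $l$-graph $\overline{\Gamma} \supseteq \Gamma$ with the same cycles as $\Gamma$. If $\Gamma$ is strong finitely aligned, or row-finite, or row-finite with no sources, then so is $\overline{\Gamma}$.
\end{lemma}

\begin{proof}
For each $j$ add a vertex $w_j$. If (1) holds, add a path $(j,\lambda)$ of degree $d(\lambda)$ for each $\lambda \in v_j\Gamma \setminus \{v_j\}$. Otherwise add a path $(j,\lambda)$ of degree $\eps_{i_j} + d(\lambda)$ for each $\lambda \in v_j\Gamma$. In both cases $(j,\lambda)$ has range $w_j$ and source $s(\lambda)$, and $(j,\lambda)\mu := (j,\lambda\mu)$. The factorization property is inherited from $\Gamma$; in the second case this uses that only one color occurs.

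Extend the cocycle of $G_\Gamma$ to $G$ by giving $A_j$ degree $0$ in the first case and $\eps_{i_j}$ in the second. Put $B_\lambda := Z(\lambda,s(\lambda))$ for $\lambda \in \Gamma$, $B_{w_j} := r(A_j)$, and $B_{(j,\lambda)} := A_j B_\lambda$. Conditions (a) and (b) of Lemma~\ref{recognize-lem} hold, because $\MCE((j,\lambda),(j,\mu)) = \{j\} \times \MCE(\lambda,\mu)$. In the first case $Z(v_j)$ is the union of the $Z(e)$ over the edges $e \in v_j\Gamma$, so $A_j = \bigcup_e B_{(j,e)}B_e^{-1}$. In the second case $A_j = B_{(j,v_j)}$. Together with \eqref{cyl-eq}, this gives (c) and (d).

No edge has source $w_j$, and no old vertex receives a new edge. The source of a new edge of color $i$ is either the source of an old edge of color $i$, or receives no edges of other colors. If $\Gamma$ is row-finite with no sources, then (1) always holds. The remaining assertions follow.
\end{proof}

\begin{proposition} \label{strong-prop}
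Let $\Lambda$ be a strong finitely aligned $k$-graph, and let $U \subseteq \partial\Lambda$ be nonempty, open, and invariant. Then $G_\Lambda|_U$ is isomorphic to the groupoid of a strong finitely aligned $k$-graph $\overline{\Lambda}_U$. If $\Lambda$ is row-finite, or row-finite with no sources, then so is $\overline{\Lambda}_U$.
\end{proposition}

\begin{proof}
\textsc{Step 1: Cells and pieces.} Partition each $Z(v)$ into the atoms of the finite Boolean algebra generated by the sets $Z(f)$, where $f \in v\Lambda^{\eps_j}$ and $j$ runs over the colors for which $v\Lambda^{\eps_j}$ is finite. Call these compact open sets \emph{cells}, and write $[x]$ for the cell containing $x$. We claim:
\begin{itemize}
\item[($*$)] If $d(\lambda) \neq 0$ and $P \subseteq Z(s(\lambda))$ is a cell, then for every edge $f$ the set $\lambda P$ is contained in or disjoint from $Z(f)$. In particular, $\lambda P$ lies in a cell, and all its paths have the same colors.
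\end{itemize}
Suppose that $\lambda$ is an edge of color $i$. The first edge of color $i$ in $\lambda x$ is $\lambda$. For $j \neq i$, the first edge of color $j$ in $\lambda x$, or its absence, is determined by that of $x$. This is constant on $P$, because $s(\lambda)\Lambda^{\eps_j}$ is finite. Induction on the length of $\lambda$ gives ($*$).

Suppose that a vertex $v$, regarded as a path, belongs to $U$, and that $[v] \not\subseteq U$. Since $U$ is open, we may choose a finite set $E_v$ of edges with
$$P_v := [v] \setminus \bigcup_{f \in E_v} Z(f) \subseteq U.$$
A \emph{piece} is one of these sets $P_v$ or a cell contained in $U$. The pieces are disjoint, and each $Z(v)$ contains finitely many, so their union $Y$ is clopen. By ($*$) and the invariance of $U$:
\begin{itemize}
\item[($**$)] If $d(\lambda) \neq 0$, $P \subseteq Z(s(\lambda))$ is a cell, and $\lambda P$ meets $Y$, then $\lambda P$ lies in one piece and $P$ is a piece.
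\end{itemize}

\smallskip
\noindent\textsc{Step 2: A graph for $Y$.} Let $\Gamma$ be the set of pairs $(\lambda,P)$ with $P \subseteq Z(s(\lambda))$ a piece and $\lambda P \subseteq Y$. Its vertices are identified with the pieces. The pair $(\lambda,P)$ has degree $d(\lambda)$ and source $P$, its range is the piece containing $\lambda P$, and $(\lambda,P)(\mu,Q) := (\lambda\mu,Q)$. Suppose that $(\lambda\mu,Q) \in \Gamma$ with $\lambda$ and $\mu$ of nonzero degree. Then $\mu Q$ lies in a cell $P$, and $(\lambda,P) \in \Gamma$ by ($**$). So $\Gamma$ is a $k$-graph.

Put $B_{(\lambda,P)} := \{ (\lambda x, d(\lambda), x) : x \in P \}$. Condition (a) of Lemma~\ref{recognize-lem} is clear. By ($**$), for each $y \in Y$ and $n \leq d(y)$ there is exactly one $(\lambda,P) \in \Gamma^n$ with $y \in \lambda P$, namely $\lambda = y(0,n)$ with $P$ the piece containing $\sigma^n y$. This gives (b), (d), and the separation of points. A nonempty open subset of $Y$ contains some $Z(\lambda)$, and then $(\lambda,P) \in \Gamma$ for every cell $P \subseteq Z(s(\lambda))$. So (c) holds, and $G_\Lambda|_Y \cong G_\Gamma$.

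Each path of $\Lambda$ gives finitely many paths of $\Gamma$. Hence $\Gamma$ is strong finitely aligned, and is row-finite if $\Lambda$ is. If $\Lambda$ is row-finite with no sources, then every boundary path is infinite in all colors, so $\Gamma$ has no sources.

\smallskip
\noindent\textsc{Step 3: The rest of $U$.} By Lemma~\ref{attach-lem}, it remains to partition $U \setminus Y$ into sets $\lambda P$, where $P$ is a piece satisfying (1) or (2) of that lemma. For $x \in \partial\Lambda$ and $t \geq 1$, let
$$n_t = n_t(x) := d(x) \wedge (t,\ldots,t) \quad \text{and} \quad N_t(x) := x(0,n_t)\,[\sigma^{n_t}x].$$
These compact open neighborhoods of $x$ decrease with $t$, by ($*$).

Suppose that $x$ is infinite or has at least two colors, and let $y \in N_t(x)$. If $d(x)_i < t$, then $x$ has a color other than $i$, so $x(n_t)$ is the source of an edge of such a color. Hence $x(n_t)\Lambda^{\eps_i}$ is finite, no path in $[\sigma^{n_t}x]$ has color $i$, and $d(y)_i = d(x)_i$. It follows that $n_t(y) = n_t(x)$ and $N_t(y) = N_t(x)$. It also follows that $\bigcap_t N_t(x) = \{x\}$, so the $N_t(x)$ form a neighborhood base at $x$.

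Now let $x \in U \setminus Y$. Then $x$ is not a vertex. We define a set $D(x) \subseteq U \setminus Y$ of the required form, containing $x$, such that $D(y) = D(x)$ for all $y \in D(x)$. These sets give the partition.

\smallskip
\noindent\textsc{Case I:} $x$ has a single color $i$.

\noindent Some shift of $x$ lies in $Y$. Indeed, if $x$ is finite then its source does, and otherwise $N_t(x) \subseteq U$ for some $t$, so that $[\sigma^{n_t}x]$ is a piece. Let $n \geq 1$ be least with $\sigma^{n\eps_i}x \in Y$, let $P$ be the piece containing this point, and put $D(x) := x(0,n\eps_i)P$. By ($*$), all paths in $D(x)$ have the single color $i$, so $P$ satisfies (2). By ($**$), $x(m\eps_i,n\eps_i)P$ misses $Y$ for $0 \leq m < n$. So $D(x)$ misses $Y$, and $D$ is constant on $D(x)$.

\smallskip
\noindent\textsc{Case II:} $x$ has at least two colors.

\noindent Let $t$ be least with $N_t(x) \subseteq U \setminus Y$, and put $D(x) := N_t(x)$. Any $y \in D(x)$ has the same colors as $x$ and satisfies $N_{t'}(y) = N_{t'}(x)$ for $t' \leq t$, so $D(y) = D(x)$. The cell $P := [\sigma^{n_t}x]$ lies in $U$, so it is a piece. The vertex $x(n_t)$ is the source of edges of two colors, so it receives finitely many edges of every color. Hence all paths in $P$ have the same colors. If they have none, then $P\Gamma = \{P\}$ and (2) holds. Otherwise (1) holds.
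\end{proof}

\begin{remark}
When $k=1$, the cells out-split the regular vertices and Case~II does not occur. The pieces $P_v$ then play the role of the gap projections $p_v^H$ of \cite{RT}, and the sets $D(x)$ play the role of the paths in $F_1(H,S) \cup F_2(H,S)$.
\end{remark}

\section{A Construction for Arbitrary Finitely Aligned Graphs} \label{second-sec}

Throughout this section $\Lambda$ is a finitely aligned $k$-graph, $U \subseteq \partial\Lambda$ is a nonempty open invariant set \emph{containing no nonempty compact invariant set}, and $G := G_\Lambda|_U$. We shall use an extra color to move along a Bratteli diagram, an idea that goes back to \cite{Dri} and \cite{PRRS}. The main difficulty is to fit the vertices of the resulting graph disjointly inside $U$, which may carry a finite invariant measure.

The \emph{skew product} $\widetilde{G}$ is the equivalence relation on $U \times \Z^k$ in which $(x,m) \sim (y,n)$ when $(x,n-m,y) \in G$. It is topologized as $G \times \Z^k$, and $\pi : \widetilde{G} \to G$ denotes the natural map. The \emph{core class} of $x \in U$ is $\{ y : (y,0,x) \in G \}$.

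\begin{definition}
A \emph{tower} in $\widetilde{G}$ is a finite family $(A_{ij})$ of nonempty compact open bisections with $A_{ij}^{-1} = A_{ji}$ and $A_{ij}A_{jl} = A_{il}$, whose \emph{levels} $A_{ii}$ are disjoint subsets of the unit space, each contained in a single slice $U \times \{n\}$. A \emph{system} is a finite union of towers, all of whose levels are disjoint. A system \emph{resolves} a set if that set is a union of members of the system.
\end{definition}

The first lemma adapts the finite-dimensional approximation of the core in \cite[\S3]{RSY2}.

\begin{lemma} \label{system-lem}
Any finite collection of compact open subsets of $\widetilde{G}$ is resolved by some system.
\end{lemma}

\begin{proof}
Let $\Sigma := \Lambda \times \Z^k$ be the $k$-graph with $r(\lambda,n) = (r(\lambda),n)$ and $s(\lambda,n) = (s(\lambda),n+d(\lambda))$. Then $\widetilde{G} = G_\Sigma|_{U \times \Z^k}$. For $\lambda \in \Sigma$, let $\ell(\lambda) \in \Z^k$ be the second coordinate of its source. The given sets lie in the ring generated by the $Z(\lambda,\mu)$ with $\lambda,\mu$ in a finite set $E \subseteq \Sigma$. Let $E'$ be the smallest set containing $E$ such that
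\begin{equation} \label{closure-eq}
\lambda,\mu,\nu \in E', \quad s(\lambda) = s(\mu), \quad \mu\alpha \in \MCE(\mu,\nu) \quad \Longrightarrow \quad \lambda\alpha \in E'.
\end{equation}

We show that $E'$ is finite. In \eqref{closure-eq} we have $\ell(\lambda\alpha) = \ell(\mu) \vee \ell(\nu)$, so $\ell(E')$ is finite. Fix $m \in \ell(E')$, and assume inductively that $E'' := \{ \lambda \in E' : \ell(\lambda) \leq m,\ \ell(\lambda) \neq m \}$ is finite. Let $F$ be the finite set of final segments of paths in $E$ or in some $\MCE(\mu,\nu)$ with $\mu,\nu \in E''$. We prove that every path in $E'$ with $\ell = m$ lies in $E \cup E''F$, by induction on the number of applications of \eqref{closure-eq}.

Let $\lambda\alpha$ arise as in \eqref{closure-eq}, with $\ell(\lambda\alpha) = m$. We may assume that $d(\alpha) \neq 0$, so that $\lambda,\mu \in E''$. If $\nu \in E''$, then $\alpha \in F$. Otherwise $\nu = \mu\alpha$, and if $\nu \in E$ then again $\alpha \in F$. In the remaining case $\nu = \lambda'\alpha'$ with $\lambda' \in E''$ and $\alpha' \in F$. Write $\alpha = \alpha_1\alpha_2$ with $\mu\alpha_1 \in \MCE(\mu,\lambda')$. Then $\alpha_1,\alpha_2 \in F$, and either $d(\alpha_2) = 0$ or $\lambda\alpha_1 \in E''$. In all cases $\lambda\alpha \in E''F$.

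By \eqref{closure-eq}, the product and the intersection of two sets $Z(\lambda,\mu)$ with $\lambda,\mu \in E'$ are disjoint unions of such sets. So the span of their indicator functions is closed under both convolution and pointwise multiplication. It is therefore spanned by the indicator functions of the atoms of the finite ring of sets they generate, and a product of two atoms is a union of atoms.

The inverse of an atom $A$ is an atom. The set $s(A) = A^{-1}A$ is a single atom, since otherwise multiplication by an atom would split $A$. Consequently a nonempty product of two atoms is an atom. If $A \subseteq Z(\lambda,\mu)$ and $r(A) = s(A)$, then $\lambda$ and $\mu$ have the same range and source in $\Sigma$, hence the same degree. Since $Z(\lambda)$ meets $Z(\mu)$, we get $\lambda = \mu$, and $A$ consists of units. Thus the atoms form a system in $G_\Sigma$. Discard the towers whose levels are not contained in the invariant set $U \times \Z^k$.
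\end{proof}

\begin{lemma} \label{measure-lem}
If $\omega$ is a finite $G$-invariant Borel measure on $U$, then $\omega$-almost every point has an infinite core class.
\end{lemma}

\begin{proof}
Every orbit in $U$ is infinite, so $\omega$ has no atoms. For $v \in \Lambda^0$ and $p \in \{0,1\}^k$, let $C(v,p)$ be the set of $y \in U \cap Z(v)$ whose degree is infinite where $p_i = 1$ and zero elsewhere, and which satisfy
\begin{equation} \label{unique-eq}
v\Lambda^n y(n) = \{ y(0,n) \} \quad \text{for all } n \leq d(y).
\end{equation}
The core class of $x$ is the increasing union of the sets $\Lambda^n\sigma^n x$, $n \leq d(x)$. If it is finite, this union stabilizes at some $n$, which we may take to agree with $d(x)$ in each finite coordinate. Then $\sigma^n x$ lies in some $C(v,p)$. So it suffices to prove that each $C := C(v,p)$ is null. If $p = 0$, then $C$ has at most one point, so assume that $p \neq 0$.

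By \eqref{unique-eq}, each $\sigma^{tp}$ is injective on $C$, and so preserves the measure of Borel subsets of $C$. For finite $V \subseteq \Lambda^0$ and all $t \in \N$, this gives
$$\omega\{ y \in C : y(tp) \notin V \} \leq \omega\{ x \in U : r(x) \notin V \}.$$
The right side tends to $0$ as $V$ increases. By Fatou's lemma, for almost every $y \in C$ some vertex occurs infinitely often in the sequence $y(tp)$. Such a path has the form $y = \lambda\kappa_1\kappa_2\cdots$, where the $\kappa_i$ are cycles at one vertex whose degrees are multiples of $p$. By \eqref{unique-eq}, $\kappa_1\kappa_2\cdots\kappa_n = \kappa_2\cdots\kappa_n\kappa_1$ for all $n$. Hence $\kappa_1\kappa_2\cdots = \kappa_2\kappa_3\cdots$, and $y = \lambda\kappa_1\kappa_1\cdots$. There are only countably many such paths, so $\omega(C) = 0$.
\end{proof}

The next lemma supplies the room that we need. Growth estimates were used to obtain continuous matchings from information about invariant measures by Downarowicz and Zhang \cite{DZ} and by Naryshkin \cite{Nar}. Our groupoid may have exponential growth, and we use the polynomial growth of $\Z^k$ instead.

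\begin{lemma} \label{compress-lem}
For every compact open $X \subseteq U$ there is a compact open bisection $A \subseteq G$ with $s(A) \subseteq X$ and $r(A) \cap X = \emptyset$, such that $s(A)$ meets the core class of every point of $X$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the maximum norm on $\Z^k$, and put $\theta := 8^k + 1$. For $x \in X$ and $\rho \in \N$, the set
$$O(x,\rho) := \{ r(g) : g \in G,\ s(g) = x,\ \|c(g)\| \leq \rho \}$$
is a union of at most $(2\rho+1)^k$ core classes. Let $b(x,\rho) \geq 1$ be the number of these that meet $X$.

\smallskip
\noindent\textsc{Step 1:} For all large $\rho$ and all $x \in X$,
\begin{equation} \label{room-eq}
|O(x,2\rho) \setminus X| \geq \theta\, b(x,\rho).
\end{equation}

The closure of an orbit is invariant, so no orbit lies in $X$. Hence there are finitely many compact open bisections, say $N$, whose sources cover $X$ and whose ranges miss $X$. If $\|c\| \leq \rho_*$ on them, then $|O(x,\rho)| \leq (N+1)\,|O(x,\rho+\rho_*) \setminus X|$ for all $x$ and $\rho$.

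Suppose that \eqref{room-eq} fails for $x_j$ and $\rho_j$, where $\rho_* \leq \rho_j \to \infty$. With $b_j := b(x_j,\rho_j)$ and $N' := (N+1)\theta$, we get $|O(x_j,2\rho_j-\rho_*)| \leq N'b_j$. Let $X_0$ be the set of points of $X$ whose core class has at most $2N'$ elements. It is compact, since having a larger core class is an open condition. At least half of the $b_j$ classes have at most $2N'$ elements, so $|X_0 \cap O(x_j,\rho_j)| \geq b_j/2$.

Let $\omega_j$ be $1/b_j$ times the average of the counting measures of the sets $O(x_j,\rho)$, $\rho_j \leq \rho \leq 2\rho_j - \rho_*$. Then $\omega_j(U) \leq N'$ and $\omega_j(X_0) \geq 1/2$. If $\|c(g)\| \leq n$, then the numbers of these sets containing $r(g)$ and containing $s(g)$ differ by at most $n$. So for a compact open bisection $B$ on which $\|c\| \leq n$,
$$|\omega_j(r(B)) - \omega_j(s(B))| \leq \frac{2N'n}{\rho_j - \rho_* + 1} \longrightarrow 0.$$
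A weak-$*$ cluster point of the $\omega_j$ is thus a finite invariant measure that gives $X_0$ mass at least $1/2$. This contradicts Lemma~\ref{measure-lem}.

\smallskip
For $Q \subseteq c^{-1}(0)$, call a subset of $U$ \emph{$Q$-separated} if no element of $Q$ joins two distinct points of it.

\smallskip
\noindent\textsc{Step 2:} Let $\rho$ satisfy \eqref{room-eq} for all $x \in X$, and let $L \subseteq G|_X$ be compact open with $\|c\| \leq \rho$ on $L$. Then there are compact open sets $Q \subseteq c^{-1}(0)$ and $M \subseteq G$, with $s(M) \subseteq X$, $r(M) \cap X = \emptyset$, and $\|c\| \leq 4\rho$ on $M$, such that
\begin{equation} \label{expand-eq}
|M \cdot y| \geq \theta\,|D \cap L \cdot y| \quad \text{for all $y \in X$ and all $Q$-separated sets $D$.}
\end{equation}

Enlarging $Q$ and $M$ preserves \eqref{expand-eq}. By compactness it is therefore enough to arrange it for $y$ near a given $x \in X$. Choose $g_1,\ldots,g_b \in L$ with source $x$ whose ranges represent the core classes meeting $L \cdot x$. Then $b \leq b(x,\rho)$. So there are $h_1,\ldots,h_{\theta b}$ with source $x$, with $\|c(h_n)\| \leq 2\rho$, and with distinct ranges outside $X$. Let $\Delta$ be the finite set of isotropy elements at $x$ with $\|c\| \leq 2\rho$. Each of the finitely many $g \in L$ with source $x$ can be written as $g = q g_a \gamma$ with $c(q) = 0$ and $\gamma \in \Delta$.

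Choose compact open bisections $\hat q$, $\hat g_a$, $\hat\gamma$, $\hat h_n$ around these elements, on each of which $c$ is constant, such that the sets $r(\hat h_n)$ are disjoint and miss $X$. For $y$ in a small compact open neighborhood $V \subseteq X$ of $x$, every $\hat h_n\hat\gamma$ is defined at $y$, and every element of $L$ with source $y$ lies in one of the sets $\hat q\hat g_a\hat\gamma$. Let $M$ be the union of the sets $\hat h_n\hat\gamma V$, and let $Q$ be the union of the sets $\hat q(\hat q')^{-1}$.

Fix $y \in V$, and let $e$ be the number of distinct points $\hat\gamma \cdot y$, $\gamma \in \Delta$. Then $|M \cdot y| = \theta b e$. Every point of $L \cdot y$ is the image, under some $\hat q$, of one of the at most $be$ points $\hat g_a\hat\gamma \cdot y$. Two images of the same point are joined by $Q$. So a $Q$-separated set contains at most $be$ points of $L \cdot y$, which proves \eqref{expand-eq}.

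\smallskip
\noindent\textsc{Step 3:} We construct $A$. Choose $\rho$ so that \eqref{room-eq} holds for all radii at least $\rho$, and choose $I$ with $\theta^I > (2 \cdot 8^I\rho + 1)^k$. Put $L_0 := X$. For $0 \leq i < I$, apply Step~2 to $L_i$ with radius $8^i\rho$ to obtain $Q_i$ and $M_i$. Enlarge $M_i$ to contain the earlier sets $M_{i'}$, and put $L_{i+1} := M_i^{-1}M_i$. Then $\|c\| \leq 8^{i+1}\rho$ on $L_{i+1}$, so the recursion can continue. Let $Q$ be the union of the $Q_i$ and $c^{-1}(0) \cap L_I L_I^{-1}$.

Regard $X$ and $Q$ as subsets of $\widetilde{G}$ over the slice $U \times \{0\}$, and resolve them by a system. From each tower that has a level in $X$, choose one such level. The union $D \subseteq X$ of these levels is compact, open, and $Q$-separated, and it meets the core class of every point of $X$. Two elements of $L_I$ with the same source and degree have ranges joined by $Q$. Hence
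\begin{equation} \label{poly-eq}
|D \cap L_I \cdot x| \leq (2 \cdot 8^I\rho + 1)^k \quad \text{for all } x \in X.
\end{equation}

Write each $M_i$ as a finite union of compact open bisections, and list those of $M_0$ first, then those of $M_1$, and so on. Start with $A = \emptyset$. On reaching a bisection $B$ in the list, add to $A$ all $g \in B$ with $s(g) \in D \setminus s(A)$ and $r(g) \notin r(A)$. At every stage $A$ is a compact open bisection whose range misses $X$.

Suppose that at the end some $x \in D$ is not in $s(A)$. Once the bisections of $M_i$ have been treated, every point of $M_i \cdot x$ must be the range of an element of $A \cap M_i$. The sources of these elements are distinct points of $D \cap L_{i+1} \cdot x$. By \eqref{expand-eq},
$$|D \cap L_{i+1} \cdot x| \geq |M_i \cdot x| \geq \theta\,|D \cap L_i \cdot x| \qquad (0 \leq i < I).$$
So $|D \cap L_I \cdot x| \geq \theta^I$, contrary to \eqref{poly-eq}. Thus $s(A) = D$.
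\end{proof}

\begin{lemma} \label{base-lem}
Let $X \subseteq U$ be compact. Any finite collection of compact open subsets of $\widetilde{G}$ is resolved by a system in which one level of each tower, called its \emph{base}, can be chosen so that the images of the bases under $\pi$ are pairwise disjoint and miss $X$.
\end{lemma}

\begin{proof}
After enlarging $X$, we may assume that it is compact open and that the sources of the given sets lie in $X \times W$, with $W \subseteq \Z^k$ finite. Apply Lemma~\ref{compress-lem} once for each $n \in W$, each time to the union of $X$ and the ranges already produced. This gives bisections $A_n$ whose ranges are disjoint and miss $X$, and whose sources meet the core class of every point of $X$. The compact open set
$$S := \{ (r(g), n - c(g)) : n \in W,\ g \in A_n \}$$
meets the $\widetilde{G}$-orbit of every point of $X \times W$, and $\pi$ maps it injectively into $U \setminus X$. By compactness there is a compact open $\Theta \subseteq \widetilde{G}$ with $s(\Theta) = X \times W$ and $r(\Theta) \subseteq S$. Resolve $\Theta$ and the given sets by a system. Every tower that meets a given set has a level inside $S$. Take such levels as bases, and discard the other towers.
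\end{proof}

\begin{proposition} \label{general-prop}
The groupoid $G$ is isomorphic to the groupoid of a row-finite $(k+1)$-graph with no sources and no cycles.
\end{proposition}

\begin{proof}
For $m \in \Z^{k+1}$, put $\overline{m} := (m_1,\ldots,m_k)$ and $|m| := m_1 + \cdots + m_{k+1}$. Let $\tau_m$ be the automorphism of $\widetilde{G}$ given by translation by $\overline{m}$. Note that $\tau_{\eps_{k+1}}$ is the identity. There are only countably many compact open subsets of $\widetilde{G}$. So by Lemma~\ref{base-lem} we can choose systems $T_0, T_1, \ldots$, with bases, such that
\begin{itemize}
\item[(i)] $T_{j+1}$ resolves $\tau_{\eps_i}(A)$ for all $A \in T_j$ and $1 \leq i \leq k+1$;
\item[(ii)] every compact open subset of $\widetilde{G}$ is resolved by $T_j$ for all large $j$;
\item[(iii)] the images under $\pi$ of all the bases of all the $T_j$ are pairwise disjoint, and each compact subset of $U$ meets only finitely many of them.
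\end{itemize}
By (i), $T_{j+|m|}$ resolves $\tau_m(A)$ for all $A \in T_j$ and $m \in \N^{k+1}$.

Let $\Gamma^0$ be the disjoint union of the sets of towers of the $T_j$. For $v \in \Gamma^0$, let $j_v$ be the index of its system and let $P_v \subseteq U \times \{n_v\}$ be its base. A path of degree $m$ with range $v$ and source $w$ is a triple $(v,m,A)$ with
$$j_w = j_v + |m|, \qquad A \in T_{j_w}, \qquad s(A) = P_w, \qquad r(A) \subseteq \tau_m(P_v).$$
Composition is defined by $(v,m,A)(w,m',A') := (v, m+m', \tau_{m'}(A)A')$. The last entry belongs to $T_{j_w+|m'|}$, because exactly one member of this system contained in $\tau_{m'}(A)$ has source $r(A')$.

Given a path $(v,m+m',C)$, there is a unique level $P \subseteq \tau_m(P_v)$ of $T_{j_v+|m|}$ with $r(C) \subseteq \tau_{m'}(P)$. In any factorization, $A$ must be the member of $T_{j_v+|m|}$ with range $P$ whose source is a base, and $A'$ must be $\tau_{m'}(A)^{-1}C$. These choices do give a factorization, so $\Gamma$ is a $(k+1)$-graph. The paths in $v\Gamma^m$ correspond to the levels of $T_{j_v+|m|}$ that partition $\tau_m(P_v)$. Hence $\Gamma$ is row-finite with no sources. It has no cycles, because the index $j$ increases along every edge.

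By (iii), $Y := \bigsqcup_v \pi(P_v)$ is clopen in $U$. For $g \in G$ with $r(g) \in \pi(P_v)$ and $s(g) \in \pi(P_w)$, let $c'(g)$ be the unique $m \in \Z^{k+1}$ with
$$|m| = j_w - j_v \quad \text{and} \quad \overline{m} = n_w - n_v - c(g).$$
This is a continuous cocycle on $G|_Y$. We apply Lemma~\ref{recognize-lem} to $c'$ and $B_{(v,m,A)} := \pi(A)$. Condition (a) follows from the definitions. Condition (b) holds because the sets $R_\lambda$, $\lambda \in v\Gamma^m$, partition $\pi(P_v)$ for every $m$. By (ii), the $R_\lambda$ with $d(\lambda) \in \N\eps_{k+1}$ form a base for the topology of $Y$, which gives (c).

For (d), let $g$ be as above and write $c'(g) = p - q$ with $p,q \in \N^{k+1}$. The lift $\tilde g \in \widetilde{G}$ of $g$ with source in $\tau_q(P_w)$ has range in $\tau_p(P_v)$. Adding the same large multiple of $\eps_{k+1}$ to $p$ and $q$ does not change $\tilde g$. So by (ii) we may assume that $\tilde g$ lies in a member $C$ of $T_{j_v+|p|} = T_{j_w+|q|}$. Write $C = A(A')^{-1}$, where $A$ and $A'$ are members whose source is the base of the tower of $C$. Then $g \in B_{(v,p,A)}B_{(w,q,A')}^{-1}$. Thus $G|_Y \cong G_\Gamma$.

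Finally, write $U \setminus Y$ as a disjoint union of compact open sets $V$. By (ii), each $V \times \{0\}$ is a disjoint union of levels of some $T_j$, and each level is the range of a member whose source is a base. Apply $\pi$ to these members and use Lemma~\ref{attach-lem}.
\end{proof}

\section{Ideals of Higher-Rank Graph $C^*$-algebras} \label{Cstar-sec}

\begin{theorem} \label{strong-thm}
Let $\Lambda$ be a strong finitely aligned $k$-graph, and let $I$ be a nonzero gauge-invariant ideal of $C^*(\Lambda)$. Then $I \cong C^*(\Gamma)$ for a strong finitely aligned $k$-graph $\Gamma$. If $\Lambda$ is row-finite, or row-finite with no sources, then $\Gamma$ can be chosen with the same property.
\end{theorem}

\begin{proof}
Write $I = I_U$, and take $\Gamma := \overline{\Lambda}_U$ from Proposition~\ref{strong-prop}.
\end{proof}

\begin{corollary}
If $\Lambda$ is strong finitely aligned, then a nonzero ideal of $C^*(\Lambda)$ is isomorphic to a higher-rank graph $C^*$-algebra if and only if it is gauge invariant.
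\end{corollary}

\begin{proof}
A higher-rank graph $C^*$-algebra is generated as an ideal by its vertex projections, and ideals generated by projections are gauge invariant. The converse is Theorem~\ref{strong-thm}.
\end{proof}

\begin{theorem} \label{general-thm}
Let $\Lambda$ be a finitely aligned $k$-graph, and let $I$ be a nonzero gauge-invariant ideal of $C^*(\Lambda)$. The following are equivalent.
\begin{enumerate}
\item $I$ has no nonzero unital quotient.
\item $I \cong C^*(\Gamma)$ for a row-finite $(k+1)$-graph $\Gamma$ with no sources and no cycles.
\item $I \cong C^*(\Gamma)$ for a row-finite graph $\Gamma$ of some rank with no sources and no cycles.
\end{enumerate}
For every $k \geq 1$, the rank $k+1$ in \textnormal{(2)} cannot be lowered.
\end{theorem}

\begin{proof}
Write $I = I_U$. A nonempty compact invariant set $X \subseteq U$ gives the unital quotient $C^*(G_\Lambda|_X)$. So (1) implies (2) by Proposition~\ref{general-prop}, and clearly (2) implies (3).

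Suppose that (3) holds and that $q$ maps $C^*(\Gamma)$ onto a nonzero unital algebra. The finite sums of vertex projections form an approximate unit, so $V := \{ v : q(t_v) \neq 0 \}$ is finite and nonempty. Since $t_v = \sum_{e \in v\Gamma^{\eps_1}} t_e t_e^*$, each vertex of $V$ receives an edge with source in $V$. This produces a cycle, a contradiction. So (3) implies (1).

For the last assertion, consider $I = C(\T^k) \otimes \mathcal{K}$, where $\mathcal{K}$ denotes the compact operators on $\ell^2(\N)$. It has no nonzero unital quotient. It is a $k$-graph algebra, as one sees by using Lemma~\ref{attach-lem} to add infinitely many copies of the vertex to the $k$-graph $\N^k$. Suppose that $I = C^*(\Gamma)$ for an $l$-graph $\Gamma$ as in (3). Every nonzero projection in $I$ is full and has constant finite rank. Choose $v$ with $t_v$ of least rank. The relation $t_v = \sum_{\lambda \in v\Gamma^n} t_\lambda t_\lambda^*$ forces $|v\Gamma^n| = 1$ for all $n$, so $Z(v)$ is a single point. Hence $t_v I t_v = C^*(H)$, where $H \leq \Z^l$ is the isotropy group of that point. This corner is full, so $H$ has rank $k$. Since $\Gamma$ has no cycles, $H \cap \N^l = \{0\}$. Thus $H$ has infinite index, and $l > k$.
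\end{proof}

\begin{corollary}
Let $\Lambda$ be a finitely aligned $k$-graph. Every nonzero gauge-invariant ideal of $C^*(\Lambda)$ that is stable, or is simple and nonunital, is isomorphic to the $C^*$-algebra of a row-finite $(k+1)$-graph with no sources.
\end{corollary}

\begin{proof}
Such an ideal has no nonzero unital quotient.
\end{proof}

\section{Ideals of Kumjian--Pask Algebras} \label{KP-sec}

The graphs of Sections~\ref{construction-sec} and~\ref{second-sec} depend only on $\Lambda$ and $U$, so they serve over every field.

\begin{theorem}
Let $K$ be a field, let $\Lambda$ be a finitely aligned $k$-graph, and let $I$ be a nonzero graded ideal of $\KP_K(\Lambda)$.
\begin{enumerate}
\item If $\Lambda$ is strong finitely aligned, then $I \cong \KP_K(\Gamma)$ for a strong finitely aligned $k$-graph $\Gamma$. If $\Lambda$ is row-finite, or row-finite with no sources, then $\Gamma$ can be chosen with the same property.
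\item In general, $I \cong \KP_K(\Gamma)$ for a row-finite $(k+1)$-graph $\Gamma$ with no sources and no cycles if and only if $I$ has no nonzero unital quotient.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $I = A_K(G_\Lambda|_U)$. Part (1) follows from Proposition~\ref{strong-prop}. A nonempty compact invariant set $X \subseteq U$ gives the unital quotient $A_K(G_\Lambda|_X)$, so the ``if'' part of (2) follows from Proposition~\ref{general-prop}. The ``only if'' part is proved as in Theorem~\ref{general-thm}, with local units in place of an approximate unit.
\end{proof}

\section{Concluding Remarks} \label{concluding-sec}

\begin{remark}
Theorem~\ref{strong-thm} and Bilich's theorem \cite[Theorem~5.5]{Bil} together show that every gauge-invariant subquotient of the $C^*$-algebra of a row-finite $k$-graph is a $k$-graph $C^*$-algebra. The lack of equivariance in Example~\ref{graded-ex} causes no difficulty here, because the gauge-invariant ideals are exactly those generated by projections, and so are preserved by every isomorphism.
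\end{remark}

\begin{remark}
For a gauge-invariant ideal to fail to be a higher-rank graph algebra, the graph must fail to be strong finitely aligned and the ideal must have a unital quotient. Theorem~\ref{counter-thm} shows that failure then does occur, but we do not have a criterion that decides every such case. We also do not know whether rank $k$ suffices for $C^*$-ideals without unital quotients once cycles and infinite receivers are allowed. For $k = 1$ it does, by \cite{RT}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGR} S.~E.~Arklint, J.~Gabe, and E.~Ruiz, \emph{Hereditary $C^*$-subalgebras of graph $C^*$-algebras}, J. Operator Theory \textbf{84} (2020); arXiv:1604.03085.

\bibitem{Bil} B.~Bilich, \emph{Ideal structure of Nica-Toeplitz algebras}, arXiv:2310.03387.

\bibitem{CEP} L.~O.~Clark, R.~Exel, and E.~Pardo, \emph{A generalised uniqueness theorem and the graded ideal structure of Steinberg algebras}, Forum Math. \textbf{30} (2018); arXiv:1609.02873.

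\bibitem{CP} L.~O.~Clark and Y.~E.~P.~Pangalela, \emph{Kumjian--Pask algebras of finitely aligned higher-rank graphs}, J. Algebra \textbf{482} (2017).

\bibitem{DHS} K.~Deicke, J.~H.~Hong, and W.~Szyma\'nski, \emph{Stable rank of graph algebras. Type I graph algebras and their limits}, Indiana Univ. Math. J. \textbf{52} (2003).

\bibitem{DK} A.~Dor-On and E.~T.~A.~Kakariadis, \emph{Operator algebras for higher rank analysis and their application to factorial languages}, J. Anal. Math. \textbf{143} (2021).

\bibitem{DZ} T.~Downarowicz and G.~Zhang, \emph{Symbolic extensions of amenable group actions and the comparison property}, Mem. Amer. Math. Soc. \textbf{281} (2023).

\bibitem{Dri} D.~Drinen, \emph{Viewing AF-algebras as graph algebras}, Proc. Amer. Math. Soc. \textbf{128} (2000).

\bibitem{Exel} R.~Exel, \emph{Inverse semigroups and combinatorial $C^*$-algebras}, Bull. Braz. Math. Soc. \textbf{39} (2008).

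\bibitem{FMY} C.~Farthing, P.~S.~Muhly, and T.~Yeend, \emph{Higher-rank graph $C^*$-algebras: an inverse semigroup and groupoid approach}, Semigroup Forum \textbf{71} (2005).

\bibitem{KST} T.~Katsura, A.~Sims, and M.~Tomforde, \emph{Realization of AF-algebras as graph algebras, Exel-Laca algebras, and ultragraph algebras}, J. Funct. Anal. \textbf{257} (2009).

\bibitem{KP} A.~Kumjian and D.~Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math. \textbf{6} (2000).

\bibitem{Nar} P.~Naryshkin, \emph{Polynomial growth, comparison, and the small boundary property}, Adv. Math. \textbf{406} (2022).

\bibitem{PRRS} D.~Pask, I.~Raeburn, M.~R{\o}rdam, and A.~Sims, \emph{Rank-two graphs whose $C^*$-algebras are direct limits of circle algebras}, J. Funct. Anal. \textbf{239} (2006).

\bibitem{RSY1} I.~Raeburn, A.~Sims, and T.~Yeend, \emph{Higher-rank graphs and their $C^*$-algebras}, Proc. Edinb. Math. Soc. \textbf{46} (2003).

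\bibitem{RSY2} I.~Raeburn, A.~Sims, and T.~Yeend, \emph{The $C^*$-algebras of finitely aligned higher-rank graphs}, J. Funct. Anal. \textbf{213} (2004).

\bibitem{RT} E.~Ruiz and M.~Tomforde, \emph{Ideals in graph algebras}, Algebr. Represent. Theory \textbf{17} (2014); arXiv:1205.1247.

\bibitem{Sims} A.~Sims, \emph{Gauge-invariant ideals in the $C^*$-algebras of finitely aligned higher-rank graphs}, Canad. J. Math. \textbf{58} (2006); arXiv:math/0406592.

\bibitem{Vas} L.~Va\v{s}, \emph{Every graded ideal of a Leavitt path algebra is graded isomorphic to a Leavitt path algebra}, Bull. Aust. Math. Soc. \textbf{105} (2022); arXiv:2106.14828.

\bibitem{Web} S.~B.~G.~Webster, \emph{The path space of a higher-rank graph}, Studia Math. \textbf{204} (2011); arXiv:1102.1229.

\end{thebibliography}

\end{document}
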